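\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,dsfont}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Ee{\mathds E}
\newcommand\Pp{\mathds P}
\newcommand\real{\mathds R}
\newcommand\I{\mathds 1}
\newcommand\F{\mathscr F}
\newcommand\dup{\mathrm d}
\newcommand\eup{\mathrm e}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\Var{\operatorname{Var}}
\newcommand\osc{\operatorname{osc}}
\newcommand\itm[1]{\par\smallskip\noindent\textup{#1}\ }

\begin{document}
\title[Log-Sobolev inequalities for fractional SDEs]{\bfseries Log-Sobolev Inequalities and Hypercontractivity for SDEs Driven by Fractional Brownian Motions}
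\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gaussian isoperimetric and logarithmic Sobolev inequalities for the time marginals and the stationary law of stochastic differential equations (SDEs) driven by a fractional Brownian motion with any Hurst parameter $H\in(0,1)$. The drift is Lipschitz or, more generally, sectorial; it need not be a gradient, and it is dissipative only at large distances. The constants depend neither on time nor on the dimension. We also obtain Borell's noise stability inequality and Nelson's hypercontractivity between the whole past and the state $t$ time units later; for $H\ne1/2$ the correlation has the exact order $t^{H-1}$. Without dissipativity, we show that Wang's integrability criterion for the log-Sobolev inequality survives the loss of the Markov property. The proofs combine a Harnack inequality for the memory of the noise with a Gaussian comparison argument.
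\end{abstract}
\maketitle

\section{Introduction}

Let $W^H$ be a fractional Brownian motion on $\real^d$ with Hurst parameter $H\in(0,1)$. We study the SDE
\begin{equation}\label{sde}
 X_t=X_s+\int_s^t b_r(X_r)\,\dup r+W^H_t-W^H_s,\quad s\le t,
\end{equation}
where $b:\real\times\real^d\to\real^d$ is measurable, locally bounded and continuous in the space variable. We write $X_t(x)$, $t\ge0$, for the solution with $X_0=x$, and $P_t(x,\cdot)$ for its law.

Wang \cite{Wan97} introduced his dimension-free Harnack inequality in order to prove log-Sobolev inequalities without convexity. For a reversible diffusion with curvature bounded below, one integrates the Harnack inequality against the invariant measure; a sufficiently large Gaussian moment then gives hypercontractivity and the log-Sobolev inequality. Many further applications are collected in \cite{Wbook}. Harnack inequalities have since been established for non-Markovian equations. Fan \cite{Fan13,Fan14} treated fractional noise, and Deng \& Schilling \cite{DS17}, whose paper is our starting point, treated time-changed fractional noise with $H<1/2$ and a one-sided Lipschitz drift. They name contractivity properties among the reasons for studying such inequalities.

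For $H\ne1/2$, however, Wang's argument breaks down. The operators $P_t$ do not form a semigroup, the stationary law $\pi$ of \eqref{sde} is in general not invariant under them, and there is neither a Dirichlet form nor a formula for $\pi$. The purpose of this paper is to show that the conclusions of the Markovian theory are nevertheless true.

We use the following sector condition: there are $\epsilon\in(0,1]$ and $k\ge0$ such that
\begin{equation}\tag{S}\label{S}
 \langle b_t(x)-b_t(y),x-y\rangle+\epsilon\,|b_t(x)-b_t(y)|\,|x-y|\le k|x-y|^2
\end{equation}
for all $t,x,y$. It holds for all Lipschitz drifts and, if $d=1$, for all one-sided Lipschitz drifts. For the dimension-free results we also assume that there are $\lambda,R>0$ with
\begin{equation}\tag{D}\label{D}
 \langle b_t(x)-b_t(y),x-y\rangle\le-\lambda|x-y|^2\quad\text{whenever } |x-y|\ge R.
\end{equation}
No relation between $k$, $\lambda$ and $R$ is required. For example, both conditions hold for $-|x|^2x$ plus an arbitrary Lipschitz field, and in particular for the double-well drift $x-|x|^2x$.

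If $b$ is Lipschitz and contracts at all distances, the solution is a Lipschitz function of the noise, uniformly in time, and Gaussian inequalities can be transferred to it. We refer to \cite{Sau12,Var19} for transport and concentration inequalities, and to \cite{BOT14} for log-Sobolev inequalities on bounded time intervals. Under \eqref{D} this Lipschitz constant may grow exponentially in time, and much less is known. Hairer \cite{Hai05} proved convergence to equilibrium at a polynomial rate. Faster rates were found in \cite{PR20,LS22} when the repulsive part of the drift is absent or small. The stationary density has two-sided Gaussian bounds \cite{LPS23}, but with different constants in the exponents, and this does not yield functional inequalities. We are not aware of a proof of even the Poincar\'e inequality for the fractional double well.

For $H=1/2$, condition \eqref{D} is familiar from Eberle's work \cite{Ebe16} on reflection coupling. Log-Sobolev inequalities for non-reversible steady states were obtained by Monmarch\'e \& Wang \cite{MW}. Recently, Lu \cite{Lu} proved dimension-free, time-uniform log-Sobolev and isoperimetric inequalities, as well as $W_\infty$-contraction, for Brownian noise and the gradient of a semiconvex potential satisfying \eqref{D}. He does not need \eqref{S}, but his proofs rely on the Markov property.

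Our main result, Theorem~\ref{main}, holds for every $H\in(0,1)$. It states that the law of $X_t(x)$ and the stationary law satisfy the Gaussian isoperimetric and log-Sobolev inequalities, uniformly in $t$, $x$ and $d$. It also gives a substitute for the hypercontractivity of the semigroup: the entire past up to time $s$ and the state at time $s+t$ are no more dependent, in the sense of Borell's inequality \cite{Bor85}, than two Gaussian variables with correlation $\rho(t)$. Here $1-\rho(t)\asymp t^{2H}$ for small $t$, and $\rho(t)\asymp t^{H-1}$ for large $t$. If $H\neq1/2$, both orders are optimal for \emph{every} admissible autonomous drift in $L^2(\pi)$. Along the way we get dimension-free Harnack inequalities whose constants decay like $\exp(-ct^{1\wedge2H})$. Theorem~\ref{wang} dispenses with \eqref{D} and extends Wang's criterion to fractional noise. In contrast to \cite{DS17} we do not use a random clock, since a stable subordinator, for instance, would already destroy the Gaussian tails for a linear drift.

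The idea of the proof is as follows. Let $\Phi$ be the normal distribution function. Under \eqref{D} the solution is a Lipschitz function of the noise \emph{up to a bounded error}. A Harnack inequality which controls both the initial point and the memory passes this property on to $\Phi^{-1}(\Pp(X_t\in A\mid\F_s))$, and a comparison lemma in the Gaussian plane removes the error. Harnack inequalities in terms of $\Phi^{-1}$ go back to Bakry \& Ledoux \cite{BL96}, see also \cite{BGL15}; the same notion is known as Gaussian differential privacy \cite{DRS22}. Absorbing a bounded error in a final smoothing step is in the spirit of \cite{CCN21,Lu}, and the passage from isoperimetry and a Harnack inequality to a $W_\infty$-bound also appears in \cite{Lu}.

Section~\ref{bas} contains the Gaussian tools. In Section~\ref{dis} we prove the dimension-free results and show that the correlation bound is sharp. Section~\ref{non} deals with drifts which do not satisfy \eqref{D}.

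\section{Basics of fractional Brownian motion and Gaussian comparison}\label{bas}

Let $N$ be a standard normal variable with density $\varphi$, and set
$$
 I:=\varphi\circ\Phi^{-1},\qquad T_c(u):=\Phi\big(\Phi^{-1}(u)+c\big),\quad u\in[0,1],\ c\ge0.
$$
Both functions are concave, and $T_c\circ T_{c'}=T_{c+c'}$. By Jensen's inequality,
\begin{equation}\label{jen}
 \psi\le\psi'+c\ \text{ a.s.}\quad\Longrightarrow\quad \Ee\Phi(\psi)\le T_c\big(\Ee\Phi(\psi')\big).
\end{equation}
Every real random variable $\psi$ has the same law as $\psi^*(N)$, where the non-decreasing function $\psi^*$ is given by $\psi^*(y):=\inf\{a:\Pp(\psi\le a)\ge\Phi(y)\}$.

Let $W$ be a two-sided Brownian motion on $\real^d$. We fix a filtration $(\F_t)_{t\in\real}$ such that the increments of $W$ before time $t$ are $\F_t$-measurable and those after time $t$ are independent of $\F_t$. The Mandelbrot--Van Ness representation reads $W^H_t-W^H_s=\widetilde W^s_t+\overline W^s_t$, $t\ge s$, with
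\begin{gather*}
 \widetilde W^s_t=\kappa_H\int_s^t(t-r)^{H-\frac12}\,\dup W_r,\\
 \overline W^s_t=\kappa_H\int_{-\infty}^s\big[(t-r)^{H-\frac12}-(s-r)^{H-\frac12}\big]\,\dup W_r .
\end{gather*}
Here $\kappa_H$ is such that the coordinates of $W^H_t-W^H_s$ have variance $(t-s)^{2H}$. The innovation $\widetilde W^s$ is independent of $\F_s$. The memory $\overline W^s$ is $\F_s$-measurable, continuous, and smooth on $(s,\infty)$. The coordinates of its derivative at time $t$ have standard deviation $c_H(t-s)^{H-1}$, where $c_H=0$ only if $H=1/2$.

Let $G$ be a centred Gaussian vector in a separable Fr\'echet space, and let $\mathcal K$ be the unit ball of its Cameron--Martin space. The Gaussian isoperimetric inequality \cite{Bor75} says that, for Borel sets $A$ and $r\geq0$,
\begin{equation}\label{iso}
 \Pp_*(G\in A+r\mathcal K)\ge T_r\big(\Pp(G\in A)\big),
\end{equation}
where $\Pp_*$ is the inner probability. We have $\xi(h)^2\le\Ee\,\xi(G)^2$ for $h\in\mathcal K$ and every continuous linear functional $\xi$. Therefore, if $G=(W^H,\overline W^s)$, every $(h,g)\in\mathcal K$ satisfies
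\begin{equation}\label{cm}
 |h_t-h_{t'}|\le|t-t'|^H,\qquad |\dot g_t|\le c_H(t-s)^{H-1},
\end{equation}
with $g$ absolutely continuous. The same bounds hold for independent Gaussian summands of these processes, such as $\widetilde W^s$. They do not involve $d$.

For probability measures $\mu,\nu$ on $\real^d$ we define
$$
 \Delta(\mu,\nu):=\inf\big\{c\ge0:\ \mu(A)\le T_c(\nu(A))\text{ for all Borel sets }A\big\}\in[0,\infty].
$$

\begin{lemma}\label{delta}
\textup{i)} $\Delta$ is symmetric, satisfies the triangle inequality, and is weakly lower semicontinuous. It does not increase if the same Markov kernel is applied to both measures, and a bound $\Delta\le c$ is preserved by taking mixtures of pairs. Normal laws with identity covariance and means $x,y$ have distance $|x-y|$.
\itm{ii)} Let $\Delta(\mu,\nu)\le c$. Then $\sup_A|\mu(A)-\nu(A)|\le2\Phi(c/2)-1$, and $\mu(f)\le T_c(\nu(f))$ for $0\le f\le1$. If $f$ is bounded and $f^*$ is taken with respect to $\nu$, then
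\begin{equation}\label{rear}
 \Ee f^*(N-c)\le\mu(f)\le\Ee f^*(N+c).
\end{equation}
Moreover, $\mu(f)^p\le\nu(f^p)\exp\big[\frac{pc^2}{2(p-1)}\big]$ for $f\ge0$, $p>1$, and $\mu(\log f)\le\log\nu(f)+c^2/2$ for $f\ge1$.
\end{lemma}

\begin{proof}
Symmetry follows by passing to complements, and the triangle inequality from $T_c\circ T_{c'}=T_{c+c'}$. The maximum of $T_c(u)-u$ is $2\Phi(c/2)-1$. Integration over level sets gives \eqref{rear} and, by concavity, $\mu(f)\le T_c(\nu(f))$. This proves the assertion on kernels. It also proves semicontinuity, since continuous $f$ suffice to test $\Delta\le c$. Mixtures are handled by concavity, and normal laws by the Neyman--Pearson lemma. For the last two bounds, apply H\"older's inequality and the entropy inequality to $\Ee f^*(N+c)=\Ee[f^*(N)\eup^{cN-c^2/2}]$.
\end{proof}

We call a real random variable $\psi$ \emph{$(B,\Lambda)$-tame} if
$$
 \Pp(\psi\le a+B+\Lambda r)\ge T_r\big(\Pp(\psi\le a)\big),\quad a\in\real,\ r\ge0;
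$$
equivalently, $|\psi^*(x)-\psi^*(y)|\le B+\Lambda|x-y|$ for all $x,y$. By \eqref{iso}, a function of $G$ is $(B,\Lambda)$-tame if, for each $r\ge0$, shifts from $r\mathcal K$ change it by at most $B+\Lambda r$.

A $(0,1)$-valued random variable $M$ with mean $m$ is called \emph{$L$-dominated} if
$$
 \Ee g(M)\le\Ee g\Big(\Phi\big(\sqrt{1+L^2}\,\Phi^{-1}(m)+LN\big)\Big)
$$
for all continuous convex $g$ on $[0,1]$. The two variables have the same mean, so it is enough to test $g(u)=(u-\kappa)_+$. Finally, let $\Gamma_\rho(u,v):=\Pp(N_1\le\Phi^{-1}(u),N_2\le\Phi^{-1}(v))$, where $N_1,N_2$ are jointly Gaussian standard variables with correlation $\rho$. The first part of the next lemma is the step which removes the error $B$.

\begin{lemma}\label{comp}
Let $M=\Phi(\psi)$ and $m=\Ee M$.
\itm{i)} If $\psi$ is $(B,\Lambda)$-tame and $D:=B+\Lambda$, then $M$ is $L$-dominated with $L=14D\eup^{2D^2}$. If $B=0$, one can take $L=\Lambda$.
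\itm{ii)} If $M$ is $L_0$-dominated conditionally on a $\sigma$-algebra $\mathscr G$, and $\Ee[M\mid\mathscr G]$ is $L_1$-dominated, then $M$ is $L$-dominated with $1+L^2=(1+L_0^2)(1+L_1^2)$. In particular, $L$ can always be increased.
\itm{iii)} If $M$ is $L$-dominated and $\rho=L/\sqrt{1+L^2}$, then for $c\ge0$ and all events $E$
$$
 \Ee\,T_c(M)\ge T_{c/\sqrt{1+L^2}}(m),\qquad \Ee[\I_EM]\le\Gamma_\rho(\Pp(E),m).
$$
\end{lemma}

\begin{proof}
We may assume $L>0$. Put $\alpha=\sqrt{1+L^2}$, $z=\Phi^{-1}(m)$, $\ell(x)=\alpha z+Lx$ and $q=\psi^*$.

i) Since $\Ee(M-\kappa)_+=\sup_s\Ee[\Phi(q(N))-\kappa;N>s]$, it suffices to show that for every $s\in\real$
$$
 J:=\Ee\big[\Phi(\ell(N))-\Phi(q(N));N>s\big]=\Ee\big[\Phi(q(N))-\Phi(\ell(N));N<s\big]
$$
is non-negative. This is clear if $\ell\ge q$ on $(s,\infty)$ or $\ell\le q$ on $(-\infty,s)$. If $B=0$ and $L=\Lambda$, then $\ell-q$ is non-decreasing, and one of these cases occurs.

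In general, write $L=KD$ with $K=14\eup^{2D^2}$, and $y_0=q(s)$. We have
$$
 |q(x)-y_0|\le D\max\{1,|x-s|\}.
$$
If $|\ell(s)-y_0|\ge D$, one of the two cases occurs again. So let $|\ell(s)-y_0|<D$. Denote by $\gamma$ the standard Gaussian measure on $\real^2$. Adding the two expressions for $J$ gives $2J=\gamma(U_+)+\gamma(U_-)-\gamma(U_0)$, where
\begin{gather*}
 U_+=\{x>s,\ q(x)<y<\ell(x)\},\qquad U_-=\{x<s,\ \ell(x)<y<q(x)\},\\
 U_0=\{x>s,\ \ell(x)<y<q(x)\}\cup\{x<s,\ q(x)<y<\ell(x)\}.
\end{gather*}
On $U_0$ we have $K|x-s|<1+\max\{1,|x-s|\}$, that is, $|x-s|<\delta:=2/K$. Hence
$$
 U_0\subset Q:=(s-\delta,s+\delta)\times(y_0-D,y_0+D).
$$
Let $n=\lceil\eup^{2D^2}\rceil+1$, so that $(2n+1)\delta\le1$, and let $v_j=(2j\delta,2D)$ for $2\le j\le n$. Points of $Q+v_j$ satisfy $3\delta<x-s<1$, and so
$$
 q(x)\le y_0+D<y<y_0+3D<\ell(x).
$$
Thus the sets $Q+v_j$ are disjoint subsets of $U_+$. In the same way, the sets $Q-v_j$ are disjoint subsets of $U_-$. Since $|v_j|^2\le1+4D^2$,
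$$
 \gamma(Q+v_j)+\gamma(Q-v_j)=2\eup^{-|v_j|^2/2}\int_Q\cosh\langle p,v_j\rangle\,\gamma(\dup p)\ge\eup^{-2D^2}\gamma(Q).
$$
Summing over $j$ gives $J\ge0$.

ii) For $y\in\real$, the derivative of $m\mapsto\Ee(\Phi(\ell(N))-\Phi(y))_+$ equals
$$
 \frac{\alpha}{L\varphi(z)}\int_y^\infty\varphi(u)\,\varphi\Big(\frac{u-\alpha z}L\Big)\,\dup u=\Phi\Big(\frac{z-\alpha y}L\Big).
$$
It increases with $m$, so the function is convex, and the two dominations can be applied one after the other. With $\alpha_i=\sqrt{1+L_i^2}$ and an independent copy $N'$ of $N$, the variable $\alpha_0(\alpha_1z+L_1N)+L_0N'$ has the law of $\ell(N)$. This proves the first claim. For the second, take $\mathscr G=\sigma(M)$.

iii) Concavity gives $\Ee T_c(M)\ge\Ee\Phi(\ell(N)+c)=\Phi(z+c/\alpha)$. Next, let $\Pp(E)=\Pp(N>s)$ and $\kappa=\Phi(\ell(s))$. Then
\[
 \Ee[\I_EM]\le\kappa\Pp(E)+\Ee(M-\kappa)_+\le\Ee[\Phi(\ell(N));N>s]=\Gamma_\rho(\Pp(E),m).\qedhere
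\]
\end{proof}

\section{SDEs which are dissipative at large distances}\label{dis}

Condition \eqref{S} implies the one-sided Lipschitz condition. Hence, for every c\`adl\`ag function $v$, the equation
$$
 z_t=x+\int_s^tb_r(z_r)\,\dup r+v_t-v_s,\quad t\ge s,
$$
has a unique global solution, which we denote by $F_{s,t}(x,v)$. A \emph{stationary solution} is an $(\F_t)$-adapted solution of \eqref{sde} on the whole line whose law $\pi$ at time $t$ does not depend on $t$. For autonomous $b$ satisfying \eqref{S} and \eqref{D}, Lemma~\ref{stab}~ii) below bounds $\Ee|X_t(x)|$ uniformly in $t$, and the usual Krylov--Bogoliubov argument, cf.\ \cite{Hai05}, provides a stationary solution on a suitable probability space.

\subsection{Statement of the main result}

We write $A^r=\{x:\operatorname{dist}(x,A)\le r\}$, $\Ent_\mu(f)=\mu(f\log f)-\mu(f)\log\mu(f)$ and $\beta=1\wedge2H$.

\begin{theorem}\label{main}
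Let $H\in(0,1)$ and assume \eqref{S} and \eqref{D}. Let $X$ be either $(X_t(x))_{t\ge0}$ or a stationary solution, and let $\mu_t$ be the law of $X_t$. The following assertions hold with constants $C,c>0$ depending only on $H,\epsilon,k,\lambda,R$.
\itm{i)} For all $t$, all Borel sets $A$, $r>0$ and $f\in C_b^1(\real^d)$,
$$
 \mu_t(A^r)\ge\Phi\Big(\Phi^{-1}(\mu_t(A))+\frac rC\Big),\qquad
 \Ent_{\mu_t}(f^2)\le C\int|\nabla f|^2\,\dup\mu_t .
$$
\itm{ii)} Define $\rho(\tau)\in(0,1)$ by
$$
 \frac{\rho(\tau)}{\sqrt{1-\rho(\tau)^2}}=\begin{cases}C\tau^{-H},&0<\tau\le1,\\ C\tau^{H-1},&\tau\ge1.\end{cases}
$$
For all $s<t$, $E\in\F_s$ and all Borel sets $A$,
$$
 \Pp\big(E\cap\{X_t\in A\}\big)\le\Gamma_{\rho(t-s)}\big(\Pp(E),\mu_t(A)\big).
$$
If $1<p\le q<\infty$ and $\rho(t-s)^2(q-1)\le p-1$, then
$$
 \big\|\Ee[f(X_t)\mid\F_s]\big\|_{L^q(\Pp)}\le\|f\|_{L^p(\mu_t)},\quad f\in L^p(\mu_t).
$$
\itm{iii)} Let $w(t)=Ct^{-H}\eup^{-ct^\beta}$. For $t>0$ and $x,y\in\real^d$,
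$$
 \Delta\big(P_t(x,\cdot),P_t(y,\cdot)\big)\le w(t)|x-y|.
$$
In particular, for $p>1$ and bounded Borel functions $f$,
\begin{align*}
 P_t\log f(y)&\le\log P_tf(x)+\tfrac12w(t)^2|x-y|^2,&& f\ge1,\\
 (P_tf(y))^p&\le P_tf^p(x)\exp\Big[\frac{p\,w(t)^2|x-y|^2}{2(p-1)}\Big],&& f\ge0.
\end{align*}
\end{theorem}

\begin{remark}
For $H\ne1/2$, the theorem becomes false if \eqref{S} is replaced by the one-sided Lipschitz condition. On $\real^2$, the drift $b(x)=-x+\omega x^\perp$ satisfies $\langle b(x)-b(y),x-y\rangle=-|x-y|^2$ for every $\omega$. Its stationary law is Gaussian, with variance proportional to
$$
 \int_\real\frac{|\xi|^{1-2H}}{1+(\xi-\omega)^2}\,\dup\xi\asymp\omega^{1-2H},\quad\omega\to\infty.
$$
So the constant in i) blows up if $H<1/2$. If $H>1/2$, the variance of $X_t(x)$ tends to zero while $|X_t(x)-X_t(y)|=\eup^{-t}|x-y|$, and the constant in iii) blows up.
\end{remark}

\subsection{A Harnack inequality for the initial point and the memory}

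We begin with two pathwise estimates. By $\osc(h;J)$ we denote the diameter of the set $h(J)$.

\begin{lemma}\label{stab}
Assume \eqref{S}, and let $v,h$ be c\`adl\`ag.
\itm{i)} We have $|F_{s,t}(x,v)-F_{s,t}(y,v)|\le\eup^{k(t-s)}|x-y|$ and
$$
 |F_{s,t}(x,v+h)-F_{s,t}(x,v)|\le3\epsilon^{-1}\eup^{3k(t-s)}\osc(h;[s,t]).
$$
\itm{ii)} If \eqref{D} holds, then $|F_{s,t}(x,v)-F_{s,t}(y,v)|\le R\vee\eup^{-\lambda(t-s)}|x-y|$ and
$$
 |F_{s,t}(x,v+h)-F_{s,t}(x,v)|\le R+C\sum_{j\ge0}\eup^{-\lambda j}\osc\big(h;[t-j-1,t-j]\cap[s,t]\big).
$$
\end{lemma}

\begin{proof}
The first bound in each part follows by differentiating the distance between the two solutions. For the other bounds, assume $h_s=0$ and put $\zeta_r=F_{s,r}(x,v+h)-F_{s,r}(x,v)$. Let $\delta_r$ be the difference of the two drifts. Then $\eta:=\zeta-h$ is absolutely continuous, with $\dot\eta=\delta$ and $\eta_s=0$. By \eqref{S},
$$
 \langle\delta,\eta\rangle\le k|\zeta|^2-|\delta|\,(\epsilon|\zeta|-|h|).
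$$
Let $o=\osc(h;[s,t])$. Where $|\eta|\ge2o/\epsilon$, we have $o/\epsilon\le|\zeta|\le\frac32|\eta|$, and so $\langle\dot\eta,\eta\rangle\le3k|\eta|^2$. Thus $|\eta_t|\le2\epsilon^{-1}o\,\eup^{3k(t-s)}$, which proves i).

Under \eqref{D}, change first the starting point and then the forcing on an interval $[r,r']$ of length at most one. This gives
$$
 (|\zeta_{r'}|-R)_+\le\eup^{-\lambda(r'-r)}(|\zeta_r|-R)_++C\osc(h;[r,r']),
$$
and ii) follows by iteration.
\end{proof}

Next, we split off from the innovation some independent pieces of noise without memory. Let $N_1,N_2,\dots$ be independent standard normal vectors in $\real^d$, and put
$$
 J_j=\Big[1-\frac1j,\,1-\frac1{j+1}\Big),\qquad
 \Xi_t=\sum_{j\ge1}j^{-2}N_j\,\big|J_j\cap(-\infty,t]\big|,\quad t\in\real.
$$
The process $\Xi$ moves only on $[0,1]$, and it has slope $j^{-2}N_j$ on $J_j$.

\begin{lemma}\label{split}
Let $0\le t_1<\dots<t_n$ satisfy $t_{i+1}-t_i\ge1$ and
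\begin{equation}\label{row}
 |1-2H|\max_i\sum_{l\ne i}|t_i-t_l|^{-2H}\le\Sigma.
\end{equation}
There is some $\sigma>0$, depending only on $H$ and $\Sigma$, such that $\widetilde W^0$ has the law of $\big(\sigma\sum_i\Xi^i_{t-t_i}+V_t\big)_{t\geq0}$. Here $V$ is a continuous Gaussian process, the $\Xi^i$ are copies of $\Xi$, and all these processes are independent.
\end{lemma}

\begin{proof}
We may assume $d=1$. For $J=[a,a')\subset[0,\infty)$ let
$$
 u_J(r)=\frac{(r-a)_+^{1/2-H}-(r-a')_+^{1/2-H}}{\kappa_H\,B(H+\frac12,\frac32-H)},
$$
where $r_+^0=\I_{\{r>0\}}$. The Beta integral shows that
$$
 \kappa_H\int_0^t(t-r)^{H-\frac12}u_J(r)\,\dup r=|J\cap[0,t]|.
$$
Up to a reflection and a constant, $u_J$ is the Mandelbrot--Van Ness kernel of an increment of a fractional Brownian motion with index $1-H$. Hence $\|u_J\|_{L^2}^2=C|J|^{2-2H}$, and for intervals at positive distance
$$
 |\langle u_J,u_{J'}\rangle_{L^2}|=C'\,|1-2H|\int_J\int_{J'}|r-r'|^{-2H}\,\dup r\,\dup r'.
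$$
Since $|J_j|\le1/2$, condition \eqref{row} bounds the absolute row sums, and thus the norm, of the Gram matrix of $(u_{t_i+J_j})_{1\le i\le n}$, uniformly in $j$. As $\sum_jj^{-2}<\infty$, the operator
$$
 \mathcal A:\ell^2\to L^2(0,\infty),\qquad\mathcal Aa=\sigma\sum_{i,j}j^{-2}a_{ij}u_{t_i+J_j},
$$
is a contraction for small $\sigma=\sigma(H,\Sigma)$. A finite linear combination of values of $\widetilde W^0$ has the form $\int p\,\dup W$ and variance $\|p\|^2$. The same combination of values of $\sigma\sum_i\Xi^i_{\cdot-t_i}$ has variance $\|\mathcal A^*p\|^2\le\|p\|^2$. So the difference of the two covariance functions is the covariance of a Gaussian process $V$. Its increments have variance at most $|t-t'|^{2H}$, and it has a continuous version.
\end{proof}

One such piece is enough for a Harnack inequality. The stepwise shifting in the following proof is in the spirit of \cite{FMTT,BSA}.

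\begin{lemma}\label{block}
Assume \eqref{S} with $k\le1$. Let $v$ be c\`adl\`ag and let $G(x,\cdot)$ be the law of $F_{0,1}(x,v+\sigma\Xi)$. There is a constant $a=a(\epsilon,\sigma)$ such that
\begin{equation}\label{G}
 \Delta\big(G(x,\cdot),G(y,\cdot)\big)\le a|x-y|,\qquad G(x,A^r)\ge T_{r/a}\big(G(x,A)\big).
\end{equation}
\end{lemma}

\begin{proof}
The second bound follows from \eqref{iso} and Lemma~\ref{stab}~i). For the first, put $\kappa=\epsilon/24$ and $\vartheta=1-\kappa/6$. Let $[s,t]\subset[0,1]$, and let $h$ be linear with $h_t-h_s=\kappa(x-y)$. We claim that for every c\`adl\`ag $v'$
\begin{equation}\label{step}
 |F_{s,t}(y,v'+h)-F_{s,t}(x,v')|\le\vartheta\,\eup^{k(t-s)}|x-y|.
\end{equation}
Let $\zeta$ be the difference of the solutions, $\delta$ the difference of the drifts, and $e=\zeta/|\zeta|$, with $e=0$ if $\zeta=0$. By \eqref{S},
$$
 \eup^{-k(t-s)}|\zeta_t|\le|\zeta_s|+\int_s^t\eup^{-k(r-s)}\big(\langle e_r,\dot h\rangle-\epsilon|\delta_r|\big)\,\dup r,
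$$
and the exponential under the integral lies in $[\frac13,1]$. If $\int_s^t|\delta_r|\,\dup r\ge|\zeta_s|/4$, the integral is at most $(\kappa-\epsilon/12)|\zeta_s|=-\kappa|\zeta_s|$. Otherwise $|\zeta_r-\zeta_s|\le|\zeta_s|/2$ on $[s,t]$, so that $\langle e_r,e_s\rangle\ge1/2$, and the integral is at most $-\kappa|\zeta_s|/6$. This proves \eqref{step}.

Let $u$ be bounded and Lipschitz. Denote by $w_j$ the Lipschitz constant of
$$
 x\mapsto\Phi^{-1}\Big(\Ee\,\Phi\big(u(F_{1-1/j,\,1}(x,v+\sigma\Xi))\big)\Big).
$$
By Lemma~\ref{stab}~i) and \eqref{jen}, the sequence $(w_j)$ is bounded. Adding $h$ on $J_j$ amounts to shifting $N_j$ by $\kappa(x-y)/\alpha_j$, where $\alpha_j=\sigma j^{-2}|J_j|$. So Lemma~\ref{delta}, \eqref{step} and \eqref{jen} give
$$
 w_j\le\kappa/\alpha_j+\vartheta\,\eup^{k|J_j|}w_{j+1}.
$$
Consequently, $w_1\le\eup\kappa\sum_j\vartheta^{j-1}/\alpha_j<\infty$, and this bound does not depend on $u$. It remains to approximate $\I_A$ by functions $\Phi(u)$ in $L^1(G(x,\cdot)+G(y,\cdot))$.
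\end{proof}

Let $P^v_{s,t}(x,\cdot)$ be the law of $F_{s,t}(x,v+\widetilde W^s)$. Every adapted solution satisfies
\begin{equation}\label{cond}
 \Pp(X_t\in A\mid\F_s)=P_{s,t}^{\overline W^s}(X_s,A).
\end{equation}

\begin{proposition}\label{har}
Assume \eqref{S}. For $s<t$, $x,y\in\real^d$, c\`adl\`ag $v$ and absolutely continuous $h$,
\begin{equation}\label{master}
 \Delta\big(P^v_{s,t}(x,\cdot),P^{v+h}_{s,t}(y,\cdot)\big)\le w(t-s)|x-y|+\int_s^tw(t-r)|\dot h_r|\,\dup r,
\end{equation}
where $w(\tau)=C_{H,\epsilon}(\tau^{-H}\vee k^H)$. If \eqref{D} holds, too, one can take $w(\tau)=C\tau^{-H}\eup^{-c\tau^\beta}$ with $C,c>0$ depending only on $H,\epsilon,k,\lambda,R$.
\end{proposition}

\begin{proof}
\emph{Step 1: It is enough to consider $h=0$.} Suppose this case is known. Adding $z\I_{[r,\infty)}$ to $v$, where $s<r<t$, moves the position at time $r$ by $z$ and leaves the later increments of the forcing unchanged. Conditioning on $\F_r$, we see that it changes the law at time $t$ by at most $w(t-r)|z|$ in the distance $\Delta$.

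Take a partition $s=r_0<\dots<r_n=t$ and replace $h$ by jumps $h_{r_{i+1}}-h_{r_i}$ at the times $r_i$, the first jump being added to the initial point. Since $w$ is non-increasing, the total change is at most the integral in \eqref{master}. As the mesh tends to zero, the solutions converge by Lemma~\ref{stab}~i), and \eqref{master} follows by lower semicontinuity.

\emph{Step 2: The bound without \eqref{D}.} The rescaling $z\mapsto\tau^{-H}z_{s+\tau\cdot}$ preserves the form of the equation and replaces $k$ by $k\tau$. Taking $\tau=(t-s)\wedge k^{-1}$, we may assume $s=0$, $k\le1$ and $t\ge1$. Apply Lemma~\ref{split} with the single time $t_1=0$ and condition on $V$. The position at time $t$ is then a fixed function of the position at time $1$, and Lemmas~\ref{block} and~\ref{delta} give the claim.

\emph{Step 3: A Markov chain.} Now assume \eqref{D}. After rescaling, and in view of Step~2, we can assume $s=0$, $k\le1$ and $t\ge2$. Divide $[0,t]$ into $M=\lfloor(t/2)^\beta\rfloor$ \emph{cells} of length $\ell=t/M\ge2$. We call the first and the last unit interval of each cell a \emph{block}. The left endpoints $t_i$ of the blocks satisfy
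$$
 \sum_{l\ne i}|t_i-t_l|^{-2H}\le1+4\sum_{j=1}^M(j\ell/2)^{-2H}.
$$
For $H>1/2$ the series converges, and for $H<1/2$ we have $\ell^{-2H}M^{1-2H}=Mt^{-2H}\le1$. Hence \eqref{row} holds with $\Sigma=\Sigma(H)$.

Apply Lemma~\ref{split} and condition on $V$; all constants below are independent of $V$, $v$ and $t$. At the endpoints of the blocks, the solution is now a time-inhomogeneous Markov chain. Its kernel over a block satisfies \eqref{G}, and between blocks it moves deterministically. In particular, the kernel $Q$ of a cell satisfies $\Delta(Q(x,\cdot),Q(y,\cdot))\le a|x-y|$.

We need an estimate of Harris type, cf.\ \cite{HM11}. Put $R_1=\eup^\lambda R$, $\delta=2\Phi(-aR_1/2)$ and $\kappa=\delta/(2R)$. Let $f$ be bounded, with $|f(x)-f(y)|\le1+\kappa|x-y|$. Then $g(x):=\inf_y\{f(y)+\kappa|x-y|\}$ is $\kappa$-Lipschitz and $0\le f-g\le1$. By Lemmas~\ref{delta} and~\ref{stab}~ii),
$$
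 |Qf(x)-Qf(y)|\le
 \begin{cases}1-\delta+\kappa R,&|x-y|\le R_1,\\ 1+\kappa\eup^{-\lambda}|x-y|,&|x-y|\ge R_1.\end{cases}
$$
In both cases this is at most $\theta(1+\kappa|x-y|)$, where
$$
 \theta=\max\Big\{1-\frac\delta2,\ \frac{1+\kappa R}{1+\kappa R_1}\Big\}<1.
$$

\emph{Step 4: The Harnack constant tends to zero.} Let $S$ be the kernel of $n\ge2$ consecutive cells. We show that
\begin{equation}\label{small}
 \Delta\big(S(x,\cdot),S(y,\cdot)\big)\le\eta_n|x-y|\quad\text{with }\eta_n\to0.
\end{equation}
Write $S=G\Pi G'$, where $G$ and $G'$ are the kernels of the first and the last block. Fix a Borel set $A$. Unless $G'\I_A$ is identically $0$ or $1$, the function $\Phi^{-1}(G'\I_A)$ is finite and $a$-Lipschitz. Put $f=\Pi G'\I_A$ and $u=\Phi^{-1}(f)$. Step~3, Lemma~\ref{stab}~ii) and \eqref{jen} yield
$$
 |f(x)-f(y)|\le C\theta^n(1+|x-y|),\qquad |u(x)-u(y)|\le aR+a\eup^{-\lambda n}|x-y|.
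$$
Fix $x$, and regard $f$ and $u$ as random variables under $G(x,\cdot)$. By the second part of \eqref{G}, $f$ is $(C\theta^n,C\theta^n)$-tame and $u$ is $(B,\Lambda_n)$-tame, where $B=aR$ and $\Lambda_n=a^2\eup^{-\lambda n}$. Let $m=Gf(x)$; replacing $A$ by its complement, we can assume $m\le1/2$. By \eqref{rear} and the first part of \eqref{G}, the local Lipschitz constant of $\Phi^{-1}(S\I_A)$ at $x$ is at most
\begin{equation}\label{ratio}
 a\,\Ee[Nf^*(N)]\big/I(m).
\end{equation}
We bound this in two ways. First,
$$
 \Ee[Nf^*(N)]=\Ee[N(f^*(N)-f^*(0))]\le C\theta^n.
$$
Second, let $m\le1/4$ and $\xi=I(m)/m$. We have $f^*=\Phi\circ u^*$ and $f^*(0)\le2m$. Since $\log\Phi$ is concave and $I(2m)/(2m)\le\xi$,
$$
 f^*(y)\le\Phi\big(\Phi^{-1}(2m)+B+\Lambda_n|y|\big)\le2m\,\eup^{\xi(B+\Lambda_n|y|)}.
$$
The variable $Y=f^*(N)/m$ has mean one. The entropy inequality and Jensen's inequality give
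$$
 (\Ee[NY])^2\le2\Ee[Y\log Y]\le2\log\Ee Y^2\le5+4\xi B+4\xi^2\Lambda_n^2.
$$
So \eqref{ratio} is at most $a(5\xi^{-2}+4B\xi^{-1}+4\Lambda_n^2)^{1/2}$, and $\xi\to\infty$ as $m\to0$. We use this bound for $m\le m_0$ and the first one for $m>m_0$. Letting $n\to\infty$ and then $m_0\to0$, we see that \eqref{ratio} tends to zero uniformly in $A$ and $x$. This proves \eqref{small}.

\emph{Step 5: Iteration.} Under the law $(G\Pi)(x,\cdot)$, the $a$-Lipschitz function $\Phi^{-1}(G'\I_A)$ is $(aR,C)$-tame, with $C$ independent of $n$. This follows from Lemma~\ref{stab}~ii) and \eqref{cm}, applied to the summand $\sigma\sum_i\Xi^i_{\cdot-t_i}$. By \eqref{G} and Lemma~\ref{comp}~i),~iii), there is a constant $C_1$, independent of $n$, such that
$$
 S(x,A^r)\ge T_{r/C_1}(S(x,A)).
$$
Fix $n$ with $C_1\eta_n\le1/2$. Then \eqref{small} gives
$$
 S(y,A)\le S\big(x,A^{|x-y|/2}\big)\quad\text{for all Borel sets }A.
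$$
Let $u$ be $L$-Lipschitz. Integrating the last inequality over the level sets of $\Phi(u)$ and using \eqref{jen}, we find that $\Phi^{-1}(S\Phi(u))$ is $L/2$-Lipschitz.

Group the first cells of $[0,t]$ into $\lfloor(M-1)/n\rfloor$ groups of $n$ cells. The remaining cells, of which there is at least one, have Harnack constant at most $a$, and each group halves this constant. The total constant is therefore at most $a2^{-\lfloor(M-1)/n\rfloor}\le C\eup^{-ct^\beta}$. Averaging over $V$ and decreasing $c$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part iii) follows from \eqref{cond}, Proposition~\ref{har} and Lemma~\ref{delta}.

For the other parts, fix $t$ and a Borel set $A$ with $0<\mu_t(A)<1$. For $s<t$ put
\begin{equation}\label{psi}
 \Psi_s(x,v)=\Phi^{-1}\big(P^v_{s,t}(x,A)\big),\qquad\psi_s=\Psi_s(X_s,\overline W^s),
\end{equation}
so that $M_s:=\Phi(\psi_s)=\Pp(X_t\in A\mid\F_s)$. For $h=\overline W^s$ the integral in \eqref{master} has finite expectation. Comparing $\psi_s$ with $\Psi_s(0,0)$, we see that $\psi_s$ is a.s.\ finite. Splitting the integral at $\tau/2$ gives
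$$
 \Lambda(\tau):=c_H\int_0^\tau w(\tau-r)r^{H-1}\,\dup r\le C(1\wedge\tau^{H-1}).
$$

\emph{Step 1: Tameness.} Let $\tau=t-s$. If $X_0=x$, then $\psi_s=\Psi_s(F_{0,s}(x,W^H),\overline W^s)$ is a function of the Gaussian vector $(W^H,\overline W^s)$. By \eqref{cm}, Lemma~\ref{stab}~ii) and \eqref{master}, a shift from $r\mathcal K$ changes it by at most $w(\tau)(R+Cr)+\Lambda(\tau)r$.

If $X$ is stationary, the same bound holds for $\psi^n_s=\Psi_s(F_{-n,s}(0,W^H),\overline W^s)$. Moreover,
$$
 |\psi_s-\psi_s^n|\le w(\tau)\big(R\vee\eup^{-\lambda(n+s)}|X_{-n}|\big),
$$
and the right-hand side equals $w(\tau)R$ with probability tending to one. Letting $n\to\infty$ in the definition of tameness, we conclude in both cases that
\begin{equation}\label{tame}
 \psi_s\text{ is }\big(3Rw(\tau),\,Cw(\tau)+\Lambda(\tau)\big)\text{-tame}.
\end{equation}
By Lemma~\ref{comp}~i), $M_s$ is $C\tau^{H-1}$-dominated whenever $\tau\ge1$.

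Let $s'=t-1$, except when $X_0=x$ and $t<1$, in which case let $s'=0$. In the exceptional case $X_{s'}$ is deterministic, so that $\psi_{s'}$ is $(0,\Lambda(t))$-tame. Thus $M_{s'}$ is always $C$-dominated.

\emph{Step 2: Proof of} i). By \eqref{iso}, \eqref{cm} and Lemma~\ref{stab}~i),
\begin{equation}\label{lociso}
 \Pp(X_t\in A^r\mid\F_s)\ge T_{r/\ell(t-s)}(M_s),\qquad\ell(\tau):=3\epsilon^{-1}\eup^{3k\tau}\tau^H.
\end{equation}
Take $s=s'$, integrate, and use Lemma~\ref{comp}~iii). This gives the isoperimetric inequality. It is well known that the Gaussian isoperimetric inequality with constant $C$ implies the log-Sobolev inequality with a constant depending only on $C$, see \cite{Led99} and \cite[Section 8.5]{BGL14}.

\emph{Step 3: Proof of} ii). Let $\tau=t-s<1$, so that $s'\le s$. Given $\F_{s'}$, the variable $\psi_s$ is a function of the part of $(W^H,\overline W^s)$ which is generated by the increments of $W$ on $[s',s]$. This Gaussian summand obeys \eqref{cm}. Using part i) of Lemma~\ref{stab} instead of part ii), we find that $\psi_s$ is conditionally $(0,Cw(\tau)+\Lambda(\tau))$-tame. By Lemma~\ref{comp}~i),~ii), $M_s$ is $C\tau^{-H}$-dominated.

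Together with Step~1 and Lemma~\ref{comp}~iii), this proves the first inequality in ii) for all $\tau>0$. Let $Y\ge0$ be $\F_s$-measurable and $f\ge0$. Integration over the level sets of $Y$ and $f$ gives
\begin{equation}\label{two}
 \Ee[Yf(X_t)]\le\Ee[Y^*(N_1)f^*(N_2)]\le\|Y\|_{L^{q/(q-1)}(\Pp)}\|f\|_{L^p(\mu_t)},
\end{equation}
where $N_1,N_2$ have correlation $\rho(\tau)$. The last step is Nelson's theorem \cite{Nel73} for a Gaussian pair, which holds if $\rho(\tau)^2(q-1)\le p-1$. Duality finishes the proof.\qed

\subsection{Applications}

Denote by $W_\infty$ the $L^\infty$-Wasserstein distance and by $\mathrm H(\cdot\mid\cdot)$ the relative entropy. The last part of the following result allows an arbitrary change of the law of the past, including that of the noise.

\begin{corollary}
In the setting of Theorem~\ref{main} the following assertions hold.
\itm{i)} For $t>0$, $x,y\in\real^d$ and $f\in C^1_b(\real^d)$,
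$$
 W_\infty\big(P_t(x,\cdot),P_t(y,\cdot)\big)\le C\eup^{-ct^\beta}|x-y|,\qquad|\nabla P_tf|\le C\eup^{-ct^\beta}P_t|\nabla f|.
$$
\itm{ii)} If $\pi$ is a stationary law, then $\sup_A|P_t(x,A)-\pi(A)|\le w(t)\int|x-y|\,\pi(\dup y)$.
\itm{iii)} If $\mathds Q$ is a probability measure with an $\F_s$-measurable density with respect to $\Pp$, then
$$
 \mathrm H\big(\mathds Q\circ X_t^{-1}\mid\mu_t\big)\le\rho(t-s)^2\,\mathrm H(\mathds Q\mid\Pp),\quad t>s.
$$
\end{corollary}

\begin{proof}
Parts i) and iii) of Theorem~\ref{main} give $P_t(y,A)\le P_t(x,A^{Cw(t)|x-y|})$ for all $A$. By Strassen's theorem \cite{Str65} there is a coupling at distance at most $Cw(t)|x-y|$. For $t\le1$ we use Lemma~\ref{stab}~i) instead. Evaluating $f$ along the coupling and letting $y\to x$ gives the gradient bound. For ii), condition on $\F_0$ and use \eqref{master}. Finally, \eqref{two} shows that $\|\Ee[Y\mid X_t]\|_{1+\delta}\le\|Y\|_{1+\rho^2\delta}$ for $\delta>0$. Differentiating at $\delta=0$ proves iii) for bounded densities $Y$, and the general case follows by truncation.
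\end{proof}

We do not claim that the exponent $\beta$ is optimal if $H<1/2$. The function $\rho$, however, has the correct order. Let $\rho_*(\tau)$ be the smallest constant such that
$$
 \Var\big(\Ee[f(X_t)\mid\F_s]\big)\le\rho_*(\tau)^2\Var f(X_t)\quad\text{for all }f\in L^2(\mu_t),\ t-s\ge\tau.
$$
Expanding a hypercontractive inequality at the constant functions shows that its correlation parameter bounds this maximal correlation. In particular, $\rho_*\le\rho$.

\begin{corollary}
Let $H\ne1/2$, let $b$ be autonomous and satisfy \eqref{S} and \eqref{D}, and let $X$ be a stationary solution with $b\in L^2(\pi)$. Then
$$
 \rho_*(\tau)\asymp\tau^{H-1}\quad(\tau\to\infty),\qquad1-\rho_*(\tau)\asymp\tau^{2H}\quad(\tau\to0).
$$
\end{corollary}

\begin{proof}
We only need lower bounds for $\rho_*$. By Theorem~\ref{main}~i), $\pi$ has Gaussian tails. In the first coordinate of the identity
$$
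 W^H_{2\tau}-W^H_\tau=X_{2\tau}-X_\tau-\int_\tau^{2\tau}b(X_r)\,\dup r,
$$
take conditional expectations given $\F_0$, and then standard deviations. By scaling, the left-hand side gives $c\tau^H$, and $c>0$ since $H\ne1/2$. The right-hand side gives at most $C+\tau\rho_*(\tau)\|b\|_{L^2(\pi)}$. This proves the first claim. For $\tau\le1$,
$$
 (1-\rho_*(\tau)^2)\Var X^{(1)}_\tau\le\Ee\Var(X_\tau^{(1)}\mid\F_0)\le\Ee|X_\tau^{(1)}-X_0^{(1)}|^2\le C\tau^{2H}.
$$
The variance on the left is a positive constant, since otherwise a coordinate of $W^H$ would be absolutely continuous.
\end{proof}

Because of the Gaussian tails, $b\in L^2(\pi)$ is automatic for drifts of polynomial growth.

\section{SDEs without dissipativity at large distances}\label{non}

We now drop \eqref{D} and ask, as in \cite{Wan97}, what can be deduced from the tails of the stationary law alone.

\subsection{Statement of the main result}

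Let $\pi^+(A)=\liminf_{r\downarrow0}r^{-1}(\pi(A^r)-\pi(A))$. Part i) below is the counterpart of Wang's criterion. Part ii) corresponds to the isoperimetric bounds of Bobkov \cite{Bob99} for log-concave measures and of E.~Milman \cite{Mil10} under a lower curvature bound.

\begin{theorem}\label{wang}
Let $H\in(0,1)$, assume \eqref{S}, and let $\pi$ be the law of a stationary solution. The following assertions hold with $\theta,c>0$ depending only on $H$ and $\epsilon$.
\itm{i)} If $\int\eup^{\alpha|x|^2}\pi(\dup x)<\infty$ for some $\alpha>\theta^{-2}k^{2H}$, then there is some $c'>0$ such that $\pi^+(A)\ge c'I(\pi(A))$ for all Borel sets $A$. In particular, $\pi$ satisfies a log-Sobolev inequality.
\itm{ii)} Let $m=\pi(A)\wedge\pi(A^c)>0$. If $r>0$ satisfies $\pi(|x|>r)\le m/4$ and $k^Hr\le\theta\sqrt{\log(1/m)}$, then
$$
 \pi^+(A)\ge\frac cr\,m\log\frac1m .
$$
\end{theorem}

By Herbst's argument, a log-Sobolev inequality implies a Gaussian moment. For $k=0$, therefore, the condition in i) is necessary and sufficient.

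\subsection{Proof of Theorem \ref{wang}}

We need a variant of Lemma~\ref{comp} in which the error is bounded only with high probability.

\begin{lemma}\label{tail}
Let $g$ be $(0,\Lambda)$-tame, and let $\psi$ be a real random variable with $m=\Ee\Phi(\psi)\le1/2$. Put $a=-\Phi^{-1}(m/4)$ and $\delta=(5+\Lambda)^{-2}$. If
$$
 \Pp(|\psi-g|>B+\delta a)\le m/4
$$
for some $B\ge0$, then $\Ee\varphi(\psi)\ge c\,I(m)$, where $c>0$ depends only on $B$ and $\Lambda$.
\end{lemma}

\begin{proof}
Note that $a>1$, $a\asymp\sqrt{\log(1/m)}$ and $I(m)\asymp am$, with universal constants.

Suppose first that $a\ge a_0$, where $a_0\ge B/\delta$ will be chosen large. We claim that $g^*(a)\le-3\delta a$. Otherwise $g^*((1-\delta)a)>-(3+\Lambda)\delta a$, and so
$$
 4\Phi(-a)=m\ge\Phi\big(-(5+\Lambda)\delta a\big)\big[\Phi(-(1-\delta)a)-\Phi(-a)\big].
$$
Since $(5+\Lambda)^2\delta^2+(1-\delta)^2=1-\delta+\delta^2<1$, this is impossible if $a_0$ is large. Hence $\Pp(g>-3\delta a)\le m/4$ and $\Pp(\psi>-\delta a)\le m/2$. As $\varphi(y)\ge|y|\Phi(y)$ for $y\le0$, we obtain
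$$
 \Ee\varphi(\psi)\ge\delta a\,\Ee[\Phi(\psi);\psi\le-\delta a]\ge\delta am/2.
$$

Now let $a\le a_0$. We have $\Pp(|g-g^*(0)|>\Lambda(a+1))\le2\Phi(-a-1)\le m/4$. Thus $|\psi-g^*(0)|\le r_0$ with probability at least $1-m/2\ge3/4$, where $r_0$ depends only on $B$ and $\Lambda$. It follows that
$$
 \tfrac34\Phi(g^*(0)-r_0)\le m\le\tfrac12,\qquad \Phi(g^*(0)+r_0)\ge m/2\ge2\Phi(-a_0).
$$
So $|g^*(0)|$ is bounded, and $\Ee\varphi(\psi)\ge\frac34\varphi(|g^*(0)|+r_0)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wang}]
Let $0<\pi(A)<1$, $m=\pi(A)\wedge\pi(A^c)$, and choose $\tau=t-s$ with $k\tau\le1$. We use the notation \eqref{psi}, and \eqref{master} with $w(r)=Cr^{-H}$ for $r\le\tau$. By \eqref{cm}, the variable $g=\Psi_s(0,\overline W^s)$ is $(0,\Lambda)$-tame with
$$
 \Lambda=Cc_H\int_0^\tau(\tau-r)^{-H}r^{H-1}\,\dup r=Cc_HB(H,1-H),
$$
which does not depend on $\tau$. Moreover, $|\psi_s-g|\le C\tau^{-H}|X_s|$. By \eqref{lociso} and Fatou's lemma,
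$$
 \pi^+(A)\ge c\,\tau^{-H}\Ee\varphi(\psi_s).
$$
Apply Lemma~\ref{tail} to $(\psi_s,g)$ or to $(-\psi_s,-g)$. We get some $\theta=\theta(H,\epsilon)>0$ such that, for every $B\ge0$,
$$
 \pi\Big(|x|>\tau^H\big(B+\theta\sqrt{\log(1/m)}\big)\Big)\le\frac m4
 \quad\Longrightarrow\quad\pi^+(A)\ge c_{B,H,\epsilon}\,\tau^{-H}I(m).
$$
For ii), take $B=0$ and $\tau^H=r/(\theta\sqrt{\log(1/m)})$. For i), take $\tau^H=1/(\theta\sqrt\alpha)$ and $B=\theta\big(\log\big[4\int\eup^{\alpha|x|^2}\dup\pi\big]\big)^{1/2}$, and use Markov's inequality. In both cases the assumptions guarantee that $k\tau\le1$.
\end{proof}

\subsection{An example}

The moment condition can be verified by a one-point condition on the drift, which does not imply \eqref{D}.

\begin{corollary}
There is a constant $C_0=C_0(H,\epsilon)\ge1$ with the following property. If $b$ is autonomous, satisfies \eqref{S}, and
$$
 \limsup_{|x|\to\infty}\frac{\langle b(x),x\rangle}{|x|^2}<-C_0k,
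$$
then every stationary law of \eqref{sde} satisfies a Gaussian isoperimetric and a log-Sobolev inequality.
\end{corollary}

\begin{proof}
Choose $\lambda>C_0k$ and $R$ such that $\langle b(x),x\rangle\le-\lambda|x|^2$ for $|x|\ge R$, and let $\tau=1/\lambda$. Then $k\tau\le1$ and $|F_{0,\tau}(x,0)|\le R\vee\eup^{-1}|x|$. By Lemma~\ref{stab}~i),
$$
 (|X_t|-R)_+\le\eup^{-1}(|X_{t-\tau}|-R)_++C\osc(W^H;[t-\tau,t]),
$$
where $C$ depends only on $\epsilon$. Iterating, and using stationarity, we get
$$
 |X_0|\le R+C\sum_{j\ge0}\eup^{-j}\osc\big(W^H;[-(j+1)\tau,-j\tau]\big).
$$
The series has finite expectation, and it is $(0,2\tau^H)$-tame by \eqref{cm}. Hence $\pi$ has a Gaussian moment with $\alpha=c(\epsilon)\lambda^{2H}$, and Theorem~\ref{wang}~i) applies if $C_0$ is large enough.
\end{proof}

\end{document}
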